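\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\CN}{\mathcal N}
\newcommand{\Mh}{M^{\mathrm{heat}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\keywords{Hardy spaces, twisted Laplacian, wave operator, Laguerre functions}
\subjclass[2020]{Primary 42B30, 42B15, Secondary 42B25}

\begin{document}

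\title[Twisted Hardy spaces and the wave operator]{Short proofs of the Hardy space
characterisations and the sharp wave estimate for the Twisted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basak and Jotsaroop characterised the Hardy space $H^p_{\CL}(\C^n)$ of the twisted
Laplacian $\CL$ by maximal functions and by atoms. They also showed that
$\CL^{-\delta/2}e^{\pm it\sqrt{\CL}}$ maps this space to $L^p(\C^n)$ when
$\delta\geq(2n-1)(1/p-1/2)$. We give short proofs of both theorems for all
$0<p\leq1$. The atoms are obtained from Euclidean ones by a single projection, and the
grand maximal function is controlled by Taylor's formula in the time variable of the
heat equation. The wave estimate follows from the three-term recurrence for Laguerre
polynomials and Plancherel's theorem, with no oscillatory integrals.
\end{abstract}

\maketitle

\section{Introduction and Main results}

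By the work of C. Fefferman and E.M. Stein \cite{FS}, the Euclidean Hardy spaces can be
defined by any one of several maximal functions. R. Coifman \cite{Co} and R. Latter
\cite{La} described their elements as sums of atoms, and D. Goldberg \cite{Go} developed
a local theory in which large atoms need no cancellation. Atoms are also the usual route
to endpoint estimates, such as those of A. Miyachi \cite{Mi} for the wave equation.

This article concerns the corresponding results for the twisted Laplacian
\[
\CL=-\sum_{j=1}^n\Big[\Big(\frac{\partial}{\partial x_j}+\frac i2y_j\Big)^2
+\Big(\frac{\partial}{\partial y_j}-\frac i2x_j\Big)^2\Big]
\]
on $\C^n\equiv\R^d$, where $d=2n$ throughout. With
$\omega(z,w)=e^{\frac i2\im(z\cdot\bar w)}$, twisted translation and twisted
convolution are
\[
\tau_wf(z)=f(z-w)\,\omega(z,w),\qquad
f\times g(z)=\int_{\C^n}f(w)g(z-w)\,\omega(z,w)\,dw .
\]
The Hardy space $H^p_{\CL}(\C^n)$ consists of those $f\in\CS'(\C^n)$ for which
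\[
\Mh f=\sup_{s>0}|e^{-s\CL}f|
\]
lies in $L^p$, and $\|f\|_{H^p_\CL}=\|\Mh f\|_p$. Let $Q(z_0,r)$ be the closed cube
with centre $z_0$ and side $r$, and let $\CN_0=\lfloor d(1/p-1)\rfloor$.

\begin{definition}
Let $0<p\leq1$. A $(p,1)$-atom on $Q(z_0,r)$ is a function $a$ supported in this cube,
with $\|a\|_\infty\leq r^{-d/p}$, which in the case $r<1$ also satisfies
\[
\int a(z)P(z)\,\omega(z_0,z)\,dz=0
\]
for every polynomial $P$ on $\R^d$ of degree at most $\CN_0$.
\end{definition}

Let $\CS_N$ be the set of smooth $\phi$ supported in $Q(0,1)$ with
$|\partial^\alpha\phi|\leq1$ for $|\alpha|\leq N$. Writing $\phi_t(z)=t^{-d}\phi(z/t)$,
the grand maximal function is
\[
\CM f=\sup_{\phi\in\CS_N}\ \sup_{0<t<1}|f\times\phi_t| .
\]
The first of the two main theorems of R. Basak and K. Jotsaroop \cite{BJ} reads as
follows. The space in iii) is defined in Section \ref{sec:prelim}.

\begin{mainthm}\label{thm:hardy}
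Let $0<p\leq1$ and $N\geq2\lfloor n/p\rfloor+2$. For $f\in\CS'(\C^n)$ the following
conditions are equivalent.
\begin{enumerate}
\item[i)] $\CM f\in L^p(\C^n)$.
\item[ii)] $\Mh f\in L^p(\C^n)$.
\item[iii)] The distribution $f(z)e^{i\xi}$ belongs to $H^p(\HH^n_{\mathrm{red}})$.
\item[iv)] $f=\sum_j\lambda_ja_j$ in $\CS'$, with $(p,1)$-atoms $a_j$ and
$\sum_j|\lambda_j|^p<\infty$.
\end{enumerate}
In addition, $\|\CM f\|_p^p\simeq\|\Mh f\|_p^p\simeq\inf\sum_j|\lambda_j|^p$, where the
infimum runs over the representations in iv).
\end{mainthm}

The theory for $p=1$ goes back to G. Mauceri, M.A. Picardello and F. Ricci \cite{MPR},
and the range $\frac{2n}{2n+1}<p<1$ was treated in \cite{HW}. More recently C.H. Lau
\cite{Lau} has taken Theorem \ref{thm:hardy} as the starting point for a study of
approximate atoms, molecules and duality.

The second main theorem of \cite{BJ} is a fixed time estimate for the wave equation
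$\partial_t^2u+\CL u=0$.

\begin{mainthm}\label{thm:wave}
Let $0<p\leq1$, $t\in\R\setminus\{0\}$ and $\delta\geq(2n-1)(1/p-1/2)$. Then
$\CL^{-\delta/2}e^{it\sqrt\CL}$, initially defined on $L^2\cap H^p_\CL$, has a unique
bounded extension from $H^p_\CL(\C^n)$ to $L^p(\C^n)$.
\end{mainthm}

This is the analogue of the Euclidean estimates of Miyachi \cite{Mi} and J.C. Peral
\cite{Pe}. For $1<p<\infty$, E.K. Narayanan and S. Thangavelu \cite{NT} had obtained
$L^p$ bounds above the critical index. The endpoint $L^p$ bound is derived from Theorem
\ref{thm:wave} in \cite{BJ}, where the sharpness of the index is also discussed. We do
not return to these two points.

Our purpose is to give much shorter proofs of Theorems \ref{thm:hardy} and
\ref{thm:wave}. Apart from the standard formulas of Section \ref{sec:prelim}, we quote
only the Hardy--Littlewood maximal theorem and Goldberg's Euclidean atomic
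decomposition. Both are used in \cite{BJ} as well.

\begin{remark}\upshape
The proofs differ from those of \cite{BJ} in three places.
\begin{enumerate}
\item[(a)] \emph{Atoms.} We follow \cite{MPR,BJ} in localising to unit cubes, and
\cite{BJ} in correcting the moments by a polynomial projection. In \cite{BJ} the error
is decomposed again, and the process is iterated at a small auxiliary scale. We ask for
more vanishing moments at the start. The first error is then bounded, so it is already a
multiple of an atom on a unit cube. That small errors in the moments do no harm is a
familiar feature of local Hardy spaces; see \cite{Go,Lau}.

\item[(b)] \emph{Maximal functions.} The argument of \cite{BJ} lifts to the Heisenberg
group, applies a reproducing formula from \cite{FoS}, and then adapts the gradient
argument of \cite{FS}. We use Taylor's formula in time as the reproducing formula,
together with the absorption argument of J.-O. Str\"omberg and A. Torchinsky \cite{ST}
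(see also \cite{BPT}).

\item[(c)] \emph{The wave kernel.} In \cite{BJ} the kernel and its derivatives are
estimated pointwise through the subordination formula of D. M\"uller and A. Seeger
\cite{MSe}. We need only one weighted $L^2$ estimate, with no derivatives. Trading
$|z|^2$ for differences of Laguerre coefficients is a classical device in multiplier
theory \cite{MSt,Th}. The point here is that the weight $|z|^2-t^2$ cancels the leading
term of these differences. Splitting the frequencies at the scale of the atom, and
treating a shell around the wave front in $L^2$, is the scheme of \cite{Mi,SSS}, which
\cite{BJ} also follows.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} collects the formulas we need. Theorem \ref{thm:hardy} is
proved in Section \ref{sec:hardy} and Theorem \ref{thm:wave} in Section
\ref{sec:wave}. Section \ref{sec:app} contains the proofs of two lemmas of a standard
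kind.

\medskip\noindent\textbf{Notations:} $A\lesssim B$ means $A\leq CB$, and $A\simeq B$
means $A\lesssim B\lesssim A$. The constants may depend on $n,p,N$, on fixed cut-off
functions and exponents, and in Section \ref{sec:wave} on $t$ and $\delta$. They never
depend on $f$ or on the atom. We put
\[
\ell=\CN_0+1,\qquad \nu=d+\ell-d/p>0 .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted translations and atoms}
The function $\omega$ is a character in each variable and $\omega(z,z)=1$. Hence
$\tau_w^{-1}=\tau_{-w}$ and
\begin{equation}\label{eq:inv}
(\tau_wf)\times g=\tau_w(f\times g),\qquad |f\times g|\leq|f|*|g| .
\end{equation}
The following elementary facts are verified in Section \ref{sec:app}.

\begin{lemma}\label{lem:atoms}
Let $a$ be a $(p,1)$-atom on $Q(z_0,r)$.
\begin{enumerate}
\item[(a)] $\tau_wa$ is a $(p,1)$-atom on $Q(z_0+w,r)$.
\item[(b)] If $r>1$, then $a$ is a finite sum $\sum_ic_ia_i$, where the $a_i$ are
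$(p,1)$-atoms on unit cubes and $\sum_i|c_i|^p\leq2^d$.
\item[(c)] $|\int a\psi|$ is bounded by a Schwartz seminorm of $\psi$ that does not
depend on $a$. In particular, every series as in iv) converges unconditionally in
$\CS'$.
\end{enumerate}
\end{lemma}

We call an atom \emph{centred} if its cube is $Q(0,r)$ with $r\leq1$. By (a), (b) and
\eqref{eq:inv}, uniform $L^p$ bounds for twisted convolutions of atoms, or for their
maximal functions, need only be checked on centred atoms.

\subsection{Functional calculus}
The facts in this subsection can be found in \cite[Chapters 1 and 2]{Th}. The spectrum
of $\CL$ is $\{2k+n:k\geq0\}$. Let $\varphi_k(z)=L_k^{n-1}(|z|^2/2)e^{-|z|^2/4}$ be the
Laguerre functions. If $m$ is a function on $\R$ with bounded support, then
$m(\CL)f=f\times K[m]$, where
\[
K[m]=(2\pi)^{-n}\sum_{k\geq0}m(2k+n)\varphi_k\in\CS(\C^n).
\]
The $\varphi_k$ are orthogonal, and
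\begin{equation}\label{eq:planch}
\|K[m]\|_2^2=(2\pi)^{-n}\sum_{k\geq0}\binom{k+n-1}{k}|m(2k+n)|^2 .
\end{equation}
The three-term recurrence for Laguerre polynomials \cite[(5.1.10)]{Sz} reads
\[
\tfrac12|z|^2\varphi_k=(2k+n)\varphi_k-(k+1)\varphi_{k+1}-(k+n-1)\varphi_{k-1},
\qquad\varphi_{-1}=0 .
\]
Collecting the coefficient of each $\varphi_k$, we get $|z|^2K[m]=K[Dm]$, where
\begin{equation}\label{eq:D}
Dm(\lambda)=2\lambda m(\lambda)-(\lambda+n)m(\lambda+2)-(\lambda-n)m(\lambda-2).
\end{equation}

The heat semigroup is given by $e^{-s\CL}f=f\times p_s$, with
\begin{equation}\label{eq:heat}
p_s(z)=(4\pi\sinh s)^{-n}e^{-\frac14(\coth s)|z|^2}\leq(4\pi s)^{-n}e^{-|z|^2/4s}.
\end{equation}
It is a continuous semigroup on $\CS$ and extends to $\CS'$ by duality. For
$f\in\CS'$, the function $u(z,s)=e^{-s\CL}f(z)$ is smooth for $s>0$, solves
$\partial_su=-\CL u$, and tends to $f$ in $\CS'$ as $s\to0$. It grows at most
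polynomially in $z$, uniformly for $s$ in compact subsets of $(0,\infty)$.

\subsection{The reduced Heisenberg group}
Let $\HH^n=\C^n\times\R$, with product
$(z,\xi)(w,\xi')=(z+w,\xi+\xi'+\frac12\im(z\cdot\bar w))$, and let
$\HH^n_{\mathrm{red}}=\HH^n/(\{0\}\times2\pi\Z)$. The heat kernel $P_s$ of the
sub-Laplacian on $\HH^n$ is a Schwartz function, and
$\int_\R P_s(z,\xi)e^{-i\xi}d\xi=p_s(z)$; see \cite[Section 2.8]{Th2}. The space
$H^p(\HH^n_{\mathrm{red}})$ consists of the tempered distributions $F$, $2\pi$-periodic
in $\xi$, such that $\sup_{s>0}|F*P_s|\in L^p(\HH^n_{\mathrm{red}})$.

For $F(z,\xi)=f(z)e^{i\xi}$, integrating first in the central variable gives
\begin{align}\label{eq:lift}
F*P_s(z,\xi)&=\iint f(w)e^{i\xi'}P_s\big(z-w,\xi-\xi'+\tfrac12\im(z\cdot\bar w)\big)
\,d\xi'\,dw\\
&=e^{i\xi}\,f\times p_s(z).\nonumber
\end{align}

\section{Hardy spaces and the atomic decomposition}\label{sec:hardy}

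We prove the implications i) $\Rightarrow$ iv) $\Rightarrow$ ii) $\Rightarrow$ i), each
with the corresponding inequality.

\subsection{From the grand maximal function to atoms}
Fix $\phi\in C_c^\infty(Q(0,1))$ with $\int\phi=1$, and let
$\|g\|_{h^p}=\|\sup_{0<t<1}|g*\phi_t|\|_p$, with the ordinary convolution. We use the
following Euclidean theorem of Goldberg \cite{Go}. For an arbitrary number of moments
see also \cite[Section 5]{Ta}, with weight $1$.

\begin{theorem}\label{thm:goldberg}
Let $0<p\leq1$ and let $\CN\geq\CN_0$ be an integer. If $g\in\CS'(\R^d)$ and
$\|g\|_{h^p}<\infty$, then $g=\sum_ic_ib_i$ in the sense of distributions, with
$\sum_i|c_i|^p\lesssim\|g\|_{h^p}^p$. Here each $b_i$ is supported in a cube of some
side $r_i$, satisfies $\|b_i\|_\infty\leq r_i^{-d/p}$, and, if $r_i<1$, is orthogonal
to all polynomials of degree at most $\CN$.
\end{theorem}

We take $\CN=\CN_0+\mu$ with $\mu=\lceil d/p\rceil$, and call such functions $b_i$
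\emph{Euclidean atoms}. Fix $\eta\in C_c^\infty(\C^n)$ equal to $1$ on $Q(0,2)$.

\begin{lemma}\label{lem:twist}
There is a constant $C$ such that, for every Euclidean atom $b$, we have
$\eta b=C(a_1+a_2)$ with $(p,1)$-atoms $a_1$ and $a_2$.
\end{lemma}

\begin{proof}
Let $Q=Q(z_0,r)$ be the cube of $b$. If $r\geq1$, then $\eta b/\|\eta\|_\infty$ is a
$(p,1)$-atom. So let $r<1$. We may assume that $Q$ meets $\supp\eta$. Then
$|z_0|\lesssim1$, and the derivatives of $\theta=\eta\,\omega(z_0,\cdot)$ are bounded
independently of $b$.

Let $\Pi$ be the orthogonal projection of $L^2(Q)$ onto the polynomials of degree at
most $\CN_0$, extended by zero outside $Q$. By scaling,
$\|\Pi g\|_\infty\lesssim\|g\|_\infty$ uniformly in $Q$. Let $P$ be the Taylor
polynomial of $\theta$ at $z_0$ of degree $\mu-1$. The moment conditions on $b$ give
$\Pi(Pb)=0$, and so
\[
\|\Pi(\theta b)\|_\infty=\|\Pi((\theta-P)b)\|_\infty\lesssim r^{\mu-d/p}\leq1 .
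\]
Now write
\[
\eta b=\overline{\omega(z_0,\cdot)}\,\big(\theta b-\Pi(\theta b)\big)
+\overline{\omega(z_0,\cdot)}\,\Pi(\theta b).
\]
The first term is a bounded multiple of a $(p,1)$-atom on $Q$. The second is a bounded
multiple of a $(p,1)$-atom on $Q(z_0,1)$, for which no cancellation is required.
\end{proof}

\begin{proof}[Proof of i) $\Rightarrow$ iv)]
Choose $\zeta\in C_c^\infty(Q(0,2))$ with $\sum_{k\in\Z^d}\zeta(\cdot-k)=1$, and put
$g_k=\zeta\,\tau_{-k}f$. Then $\tau_kg_k=\zeta(\cdot-k)f$, so $f=\sum_k\tau_kg_k$. For
$z\in\C^n$ and $0<t<1$ we have
\[
g_k*\phi_t(z)=(\tau_{-k}f)\times\psi_t(z),\qquad\text{where }
\psi(v)=\phi(v)\,\zeta(z-tv)\,\omega(z,tv).
\]
The function $\psi$ vanishes unless $z\in Q(0,3)$, and in that case it lies in a fixed
multiple of $\CS_N$. By \eqref{eq:inv},
\[
\sum_k\|g_k\|_{h^p}^p\lesssim\sum_k\int_{Q(0,3)}\CM f(z+k)^p\,dz\lesssim\|\CM f\|_p^p .
\]
Expand $g_k=\sum_ic_{k,i}b_{k,i}$ by Theorem \ref{thm:goldberg}. Since $g_k=\eta g_k$,
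\[
f=\sum_{k,i}c_{k,i}\,\tau_k(\eta b_{k,i}),\qquad
\sum_{k,i}|c_{k,i}|^p\lesssim\|\CM f\|_p^p .
\]
By Lemmas \ref{lem:twist} and \ref{lem:atoms}, this is a representation as in iv).
\end{proof}

\subsection{The heat semigroup on atoms}
The next lemma is the only place where cancellation enters an estimate for an operator.
It is used again in Section \ref{sec:wave}.

\begin{lemma}\label{lem:heatatom}
Let $a$ be a centred atom on $Q=Q(0,r)$. For $s>0$ and $\rho=\sqrt{\tanh s}$,
\[
|e^{-s\CL}a(z)|\lesssim r^{-d/p}(r/\rho)^{d+\ell}\,e^{-\dist(z,Q)^2/8\rho^2}.
\]
\end{lemma}

\begin{proof}
We have $p_s(v)=(4\pi\cosh s)^{-n}\rho^{-d}e^{-|v|^2/4\rho^2}$ and $\rho<1$. A
derivative in $w$ falling on $\omega(z,w)$ produces a factor $O(|z|)$, and
$|z|\lesssim\rho^{-1}(1+|z-w|/\rho)$ for $w\in Q$. Therefore
\[
\big|\partial_w^\alpha\big[p_s(z-w)\omega(z,w)\big]\big|
\lesssim\rho^{-d-|\alpha|}e^{-|z-w|^2/8\rho^2}\qquad(w\in Q,\ |\alpha|\leq\ell).
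\]
If $r<1$, then $a$ is orthogonal to polynomials of degree $\ell-1$, because
$\omega(0,\cdot)=1$. We subtract from the bracket its Taylor polynomial of that degree
at $w=0$, and use $\|a\|_1\leq r^{d-d/p}$. If $r=1$, the case $\alpha=0$ suffices,
since $r/\rho\geq1$.
\end{proof}

\begin{proof}[Proof of iv) $\Rightarrow$ ii)]
Let $a$ be a centred atom. By \eqref{eq:heat}, $\Mh a\leq r^{-d/p}$. If
$|z|\geq\sqrt d\,r$, then $\dist(z,Q)\geq|z|/2$, and Lemma \ref{lem:heatatom} gives
$\Mh a(z)\lesssim r^{-d/p}(r/|z|)^{d+\ell}$. As $(d+\ell)p>d$, we obtain
$\|\Mh a\|_p\lesssim1$ for centred atoms, and hence for all atoms.

If $f=\sum_j\lambda_ja_j$ in $\CS'$, then
$e^{-s\CL}f=\sum_j\lambda_je^{-s\CL}a_j$ pointwise. Consequently
$\|\Mh f\|_p^p\lesssim\sum_j|\lambda_j|^p$.
\end{proof}

\subsection{From the heat semigroup to the grand maximal function}
Let $J=\lfloor n/p\rfloor+1$, so that $d/p<2J\leq N$. Fix $\Lambda$ with
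$d/p<\Lambda<2J$. For $f\in\CS'$ and $u(w,s)=e^{-s\CL}f(w)$, define
\[
M^{**}f(z)=\sup_{w\in\C^n,\ 0<t\leq1}\Big(1+\frac{|z-w|}t\Big)^{-\Lambda}|u(w,t^2)| .
\]
The first of the following two lemmas is proved in Section \ref{sec:app}.

\begin{lemma}\label{lem:peetre}
$\|M^{**}f\|_p\lesssim\|\Mh f\|_p$.
\end{lemma}

\begin{lemma}\label{lem:taylor}
$\CM f(z)\lesssim M^{**}f(z)$ for every $z$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv} we may take $z=0$. Let $\phi\in\CS_N$ and $0<t<1$, and put
\[
\psi(w)=\phi_t(-w),\qquad G(s)=\int u(w,s)\psi(w)\,dw .
\]
Then $G(0+)=f\times\phi_t(0)$. By the heat equation,
$G^{(k)}(s)=(-1)^k\int u(\cdot,s)\,\widetilde\CL^k\psi$, where $\widetilde\CL$ is the
transpose of $\CL$. This is a second order differential operator with polynomial
coefficients. So for $k\leq J$ the function $\widetilde\CL^k\psi$ is supported in
$Q(0,t)$ and is $O(t^{-d-2k})$. It follows that
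\[
|G^{(k)}(s)|\lesssim t^{-2k}\,(t^2/s)^{\Lambda/2}\,M^{**}f(0)
\qquad(0<s\leq t^2,\ k\leq J).
\]
Taylor's formula at $s=t^2$ gives
\[
G(0+)=\sum_{k<J}\frac{(-t^2)^k}{k!}G^{(k)}(t^2)
+\frac{(-1)^J}{(J-1)!}\int_0^{t^2}s^{J-1}G^{(J)}(s)\,ds .
\]
Since $J>\Lambda/2$, every term on the right is $O(M^{**}f(0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Lemmas \ref{lem:peetre} and \ref{lem:taylor} give $\|\CM f\|_p\lesssim\|\Mh f\|_p$.
This closes the cycle i) $\Rightarrow$ iv) $\Rightarrow$ ii) $\Rightarrow$ i) and proves
the equivalence of the three quasi-norms. Finally, \eqref{eq:lift} shows that the
maximal function in iii) equals $\Mh f(z)$, so ii) and iii) are equivalent.
\end{proof}

\section{Sharp bounds for the wave operator on
\texorpdfstring{$H^p_\CL(\C^n)$}{Hp}}\label{sec:wave}

Fix $t\neq0$. For $\beta\in C_c^\infty(0,\infty)$ and $0<h\leq1$, let $K_h^\beta$ be the
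kernel of $\beta(h^2\CL)e^{it\sqrt\CL}$. All we need to know about this kernel is that
it concentrates, in the $L^2$ sense, within distance $h$ of the sphere $|z|=|t|$.

\begin{lemma}\label{lem:kernel}
For every integer $\kappa\geq0$ and all $0<h\leq1$,
\[
\big\|(|z|^2-t^2)^\kappa K_h^\beta\big\|_2\lesssim_{\beta,\kappa}h^{\kappa-n}.
\]
\end{lemma}

We first deduce the theorem, and prove the lemma in Subsection \ref{sub:kernel}.

\subsection{Proof of Theorem \ref{thm:wave}}
Let $1/q=1/p-1/2$, so that $\delta\geq(d-1)/q$ and $d/q=d/p-n$. Fix an integer
$\kappa>d/p$, and for $0<\rho\leq1$ put
\[
W_\rho(z)=1+\rho^{-1}\big||z|-|t|\big| .
\]
Since $\kappa q>d$, polar coordinates give $\int W_\rho^{-\kappa q}\lesssim\rho$. By
H\"older's inequality,
\begin{equation}\label{eq:holder}
\|F\|_p\lesssim\rho^{1/q}\,\|W_\rho^\kappa F\|_2 .
\end{equation}
Also $|t|\,\big||z|-|t|\big|\leq\big||z|^2-t^2\big|$, so Lemma \ref{lem:kernel}, with
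the exponents $0$ and $\kappa$, yields
\begin{equation}\label{eq:kernelW}
\|W_h^\kappa K_h^\beta\|_2\lesssim_\beta h^{-n}.
\end{equation}

Choose $\chi\in C_c^\infty(0,\infty)$ with $\sum_{j\geq0}\chi(4^{-j}\lambda)=1$ for
$\lambda\geq1$. Put $\beta(x)=x^{-\delta/2}\chi(x)$ and $T_hf=f\times K_h^\beta$. Then,
strongly on $L^2$,
\begin{equation}\label{eq:dyadic}
\CL^{-\delta/2}e^{it\sqrt\CL}=\sum_hh^\delta T_h ,
\end{equation}
where $h$ runs over $1,\frac12,\frac14,\dots$. Let $a$ be a centred atom on
$Q=Q(0,r)$.

\medskip
\textbf{Case 1:} $h\geq r$. With $\gamma(x)=e^x\beta(x)$ we have
$T_ha=(e^{-h^2\CL}a)\times K_h^\gamma$. Since $W_h(z)\leq(1+|v|/h)W_h(z-v)$, Young's
inequality gives
\begin{align*}
\|W_h^\kappa T_ha\|_2
&\leq\big\|(1+|\cdot|/h)^\kappa e^{-h^2\CL}a\big\|_1\,\|W_h^\kappa K_h^\gamma\|_2\\
&\lesssim r^{-d/p}(r/h)^{d+\ell}h^d\cdot h^{-n}=h^{-d/q}(r/h)^\nu .
\end{align*}
Here we used \eqref{eq:kernelW} and Lemma \ref{lem:heatatom}, in which
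$\sqrt{\tanh h^2}\simeq h$. By \eqref{eq:holder} with $\rho=h$,
\begin{equation}\label{eq:low}
h^\delta\|T_ha\|_p\lesssim(r/h)^\nu .
\end{equation}

\medskip
\textbf{Case 2:} $h<r$. Let $E=\{z:\big||z|-|t|\big|\leq\sqrt d\,r\}$. On $E$ we have
$W_r\lesssim1$, so the spectral theorem gives
\[
\|W_r^\kappa T_ha\|_{L^2(E)}\lesssim\|a\|_2\leq r^{-d/q}.
\]
If $z\notin E$ and $v\in Q$, then $|v|\leq\frac12\big||z|-|t|\big|$, and hence
$W_r(z)\leq4(h/r)W_h(z-v)$. By Young's inequality and \eqref{eq:kernelW},
\[
\|W_r^\kappa T_ha\|_{L^2(E^c)}\lesssim(h/r)^\kappa\,\|a\|_1\,h^{-n}
\leq(h/r)^{\kappa-n}r^{-d/q}\leq r^{-d/q}.
\]
By \eqref{eq:holder} with $\rho=r$,
\begin{equation}\label{eq:high}
h^\delta\|T_ha\|_p\lesssim(h/r)^{(d-1)/q}.
\end{equation}

\medskip
The bounds \eqref{eq:low} and \eqref{eq:high} decay geometrically away from $h=r$.
Thus $\sum_h\|h^\delta T_ha\|_p^p\lesssim1$ for centred atoms, and hence for all atoms.

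Now let $f\in H^p_\CL$, and write $f=\sum_j\lambda_ja_j$ as in Theorem
\ref{thm:hardy}, with $\sum_j|\lambda_j|^p\lesssim\|f\|_{H^p_\CL}^p$. As $K_h^\beta$ is
a Schwartz function, $T_hf=\sum_j\lambda_jT_ha_j$ pointwise. Therefore
\[
\sum_h\|h^\delta T_hf\|_p^p\lesssim\|f\|_{H^p_\CL}^p .
\]
So $\sum_hh^\delta T_hf$ converges in $L^p$ and defines a bounded operator from
$H^p_\CL$ to $L^p$. By \eqref{eq:dyadic}, it agrees with
$\CL^{-\delta/2}e^{it\sqrt\CL}$ on $L^2\cap H^p_\CL$. This subspace contains the finite
sums of atoms, which are dense by Theorem \ref{thm:hardy}, so the extension is unique.
\qed

\subsection{Proof of Lemma \ref{lem:kernel}}\label{sub:kernel}
When $h$ is bounded below, $K_h^\beta$ is a combination of a fixed finite set of the
$\varphi_k$ with bounded coefficients, and the estimate is trivial. So we may take $h$
small.

By an \emph{amplitude} we mean a function $b(x,h)$, smooth on $\R\times[0,h_0]$ for
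some $h_0>0$, that vanishes for $x$ outside a compact subset of $(0,\infty)$. Put
$m_b(\lambda)=e^{it\sqrt\lambda}b(h^2\lambda,h)$ for $\lambda>0$, and $m_b(\lambda)=0$
otherwise. Only indices $k\lesssim h^{-2}$ contribute to \eqref{eq:planch}, so
$\|K[m_b]\|_2\lesssim_bh^{-n}$. We have $K_h^\beta=K[m_\beta]$ and
$(|z|^2-t^2)K[m]=K[(D-t^2)m]$. The lemma therefore follows by applying $\kappa$ times
the following claim.

\smallskip
\emph{For every amplitude $b$ there is an amplitude $b_1$ such that
$(D-t^2)m_b=h\,m_{b_1}$ for small $h$.}
\smallskip

Write $x=h^2\lambda$. By \eqref{eq:D},
$h^2(D-t^2)m_b(\lambda)=e^{it\sqrt\lambda}B(x,h)$, where
\[
B(x,h)=(2x-t^2h^2)\,b(x,h)-\sum_\pm(x\pm nh^2)\,e_\pm(x,h)\,b(x\pm2h^2,h)
\]
and
\[
e_\pm(x,h)=e^{it(\sqrt{\lambda\pm2}-\sqrt\lambda)}
=\exp\Big(\frac{\pm2ith}{\sqrt{x\pm2h^2}+\sqrt x}\Big).
\]
For $x$ in a compact subset of $(0,\infty)$, the last expression is smooth up to $h=0$.
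So $B$ is an amplitude, after decreasing $h_0$. Moreover,
\begin{align*}
e_\pm&=1\pm\frac{ith}{\sqrt x}-\frac{t^2h^2}{2x}+O(h^3),\\
b(x\pm2h^2,h)&=b\pm2h^2\partial_xb+O(h^4),
\end{align*}
with $b$ and $\partial_xb$ evaluated at $(x,h)$. Multiplying out, the two terms of the
sum are
\[
xb-\tfrac12t^2h^2b\pm\big(ith\sqrt x\,b+nh^2b+2xh^2\partial_xb\big)+O(h^3).
\]
They add up to $(2x-t^2h^2)b+O(h^3)$, and so $B=O(h^3)$. By Taylor's formula in $h$,
\[
B=h^3b_1,\qquad b_1(x,h)=\tfrac12\int_0^1(1-\sigma)^2(\partial_h^3B)(x,\sigma h)\,d\sigma ,
\]
and $b_1$ is an amplitude. This proves the claim and the lemma. \qed

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:atoms}]
Part (a) follows from the identity
\[
\tau_wa(z)\,\omega(z_0+w,z)=\omega(z_0,w)\,a(z-w)\,\omega(z_0,z-w).
\]
For (b), cover the cube by at most $(2r)^d$ unit cubes with disjoint interiors. The
restriction of $r^{d/p}a$ to each of them is a $(p,1)$-atom.

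For (c), if $r\geq1$ then $\|a\|_1\leq1$. If $r<1$, subtract from
$\psi\,\overline{\omega(z_0,\cdot)}$ its Taylor polynomial of degree $\CN_0$ at $z_0$.
Since $1+|z_0|\simeq1+|w|$ on the cube, this gives
\[
\Big|\int a\psi\Big|\lesssim r^\nu\max_{|\alpha|\leq\ell}\,\sup_w\,
(1+|w|)^\ell|\partial^\alpha\psi(w)| ,
\]
and $r^\nu\leq1$. The last assertion follows because
$\sum_j|\lambda_j|\leq(\sum_j|\lambda_j|^p)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:peetre}]
Choose $\theta$ with $d/\Lambda<\theta<p$, and let $M$ be the Hardy--Littlewood maximal
operator. As $M$ is bounded on $L^{p/\theta}$, it is enough to show that
\begin{equation}\label{eq:peetre}
M^{**}f(z)^\theta\lesssim M\big((\Mh f)^\theta\big)(z).
\end{equation}
Fix $z$. For $0<\varepsilon<1$ and $0<t\leq1$, put
\[
U(w,t)=e^{-\varepsilon|w|}|u(w,t^2+\varepsilon)|,\qquad
A=\sup_{w,t}\,(1+|z-w|/t)^{-\Lambda}U(w,t).
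\]
The polynomial growth of $u$ makes $U$ bounded, so $A<\infty$. The semigroup law gives
$u(\cdot,t^2+\varepsilon)=u(\cdot,t^2/4+\varepsilon)\times p_{3t^2/4}$. Hence, by
\eqref{eq:heat} and uniformly in $\varepsilon$,
\begin{align*}
U(w,t)&\leq\int p_{3t^2/4}(w-v)\,e^{|w-v|}\,U(v,t/2)\,dv\\
&\lesssim t^{-d}\int(1+|w-v|/t)^{-\Lambda}\,U(v,t/2)\,dv .
\end{align*}
Now $1+|z-v|/t\leq(1+|z-w|/t)(1+|w-v|/t)$. Also $U(v,t/2)$ is bounded both by
$\Mh f(v)$ and by $2^\Lambda A(1+|z-v|/t)^\Lambda$. Using these two bounds with the
powers $\theta$ and $1-\theta$, we obtain
\begin{align*}
(1+|z-w|/t)^{-\Lambda}U(w,t)
&\lesssim A^{1-\theta}\,t^{-d}\int(1+|z-v|/t)^{-\Lambda\theta}\,\Mh f(v)^\theta\,dv\\
&\lesssim A^{1-\theta}M\big((\Mh f)^\theta\big)(z),
\end{align*}
because $\Lambda\theta>d$. Take the supremum over $w$ and $t$. Since $A$ is finite, we
get $A^\theta\lesssim M((\Mh f)^\theta)(z)$. Finally $U(w,t)\to|u(w,t^2)|$ as
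$\varepsilon\to0$ for each $(w,t)$, and \eqref{eq:peetre} follows.
\end{proof}

\end{document}
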